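\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Sublinear Lebesgue constants for nested interpolation points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sequence of points whose first $n$ terms have Lebesgue constant $O(n^{0.58})$, in the unit disk, in an interval, and in any finite union of disjoint analytic arcs and analytic Jordan domains. We also show that every sequence in the disk or in an interval has Lebesgue constants larger than $cn^{1/2+\delta}$ infinitely often, where $c,\delta>0$ are absolute.
\end{abstract}
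\maketitle

\section{Introduction and statement of the main results}

Let $E=(e_k)_{k\ge0}$ be a sequence of distinct points of a compact set $K\subset\C$. Polynomial interpolation at the section $E_n=(e_0,\dots,e_{n-1})$ is a projection of $\mathcal C(K)$, whose norm is the Lebesgue constant
\[
\Lambda_{E_n}=\max_{z\in K}\sum_{j=0}^{n-1}|l_{j,E_n}(z)|,\qquad
l_{j,E_n}(z)=\prod_{k<n,\ k\ne j}\frac{z-e_k}{e_j-e_k}.
\]
In the closed unit disk $\mathcal U$ and in an interval, the least Lebesgue constant of $n$ points has order $\log n$. This order is attained by the roots of unity and the Chebyshev points, which are not nested. In Newton's formula, however, and in hierarchical interpolation in many variables \cite{CCS}, the nodes are added one at a time. The question studied here is how slowly $\Lambda_{E_n}$ can grow along a single sequence $E$.

Most earlier work concerns Leja sequences, in which $e_n$ maximizes $\prod_{k<n}|z-e_k|$ on $K$. For those of $\mathcal U$ starting on the circle, Calvi and Phung \cite{CP1} obtained $O(n\log n)$, Chkifa \cite{Ch1} obtained $2n$, and Ouna\"{\i}es \cite{Ou} proved
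\[
\Lambda_{E_n}\le n .
\]
Equality holds when $n+1$ is a power of $2$ \cite{CP1}, although much smaller bounds hold when $n$ has few nonzero binary digits \cite{Ch2}.

In an interval, the real projections of these sequences, introduced in \cite{CP2}, satisfy $\Lambda_{E_n}=O(n^2)$; see \cite{Ch2}. For Leja sequences of an interval, Andrievskii and Nazarov \cite{AN} proved the bound $O(n^{13/4})$. Pouchol \cite{Po} recently lowered the exponent to about $1.63$, also for finite unions of intervals.

In the opposite direction, Pouchol \cite{Po} showed that Leja sequences of these sets satisfy
\[
\limsup_{n\to\infty}n^{-1/2}\Lambda_{E_n}>0 .
\]
For arbitrary nodes on the unit circle, a lower bound by some positive power of $n$, for infinitely many $n$, follows from a theorem of Beck \cite{Be}.

To our knowledge, no sequence with $\Lambda_{E_n}=o(n)$ was known in the disk, and none with a proved bound $O(n)$ in an interval. Our main results are the following.

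\begin{theorem}\label{upper}
Let $K$ be a finite union of pairwise disjoint sets, each of which is an analytic arc or a closed Jordan domain with analytic boundary. There is a sequence $E$ of distinct points of $K$ such that
\[
\Lambda_{E_n}\le C\,n^{0.58}\qquad\text{for all }n\ge1.
\]
\end{theorem}

\begin{theorem}\label{lower}
There are absolute constants $c,\delta>0$ such that, if $K$ is the unit disk or an interval, every sequence $E$ of distinct points of $K$ satisfies
\[
\max_{n\le N}\Lambda_{E_n}\ge c\,N^{\frac12+\delta}\qquad\text{for all }N\ge1.
\]
\end{theorem}

\begin{remark}
In the disk and in an interval, the optimal exponent thus lies in $(\frac12,0.58]$. We do not determine its value, and our $\delta$ is very small.
\end{remark}

\begin{remark}
By Jackson's theorem, the Newton series at the nodes of Theorem \ref{upper} in $[-1,1]$ converges uniformly for every H\"older function of exponent greater than $0.58$. By the telescoping formula of \cite{CCS}, the same nodes give Lebesgue constants $O_d((\#A)^{1.58})$ on $[-1,1]^d$ for all downward closed index sets $A$.
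\end{remark}

Theorem \ref{upper} rests on three propositions, which require some notation. The letters $C,c$ denote positive constants independent of the running variables, and $\|x\|=\dist(x,\Z)$. For $z=x+iy$, $y\ge0$, put
\[
L(x,y)=\log|2\sin\pi z|-\pi y=-\sum_{j\ge1}j^{-1}e^{-2\pi jy}\cos2\pi jx .
\]
A \emph{charge} is a $2$-periodic real measure $\sigma$ on $\R$ with mass zero on a period. Its potential $U^\sigma$ is harmonic for $y>0$ and has mean zero on horizontal lines:
\begin{equation}\label{pot}
U^\sigma(x,y)=\int_{[0,2)}L\Big(\frac{x-s}2,\frac y2\Big)d\sigma(s),\qquad
\partial_yU^\sigma(x,y)=\int_\R\frac{y\,d\sigma(s)}{(x-s)^2+y^2}.
\end{equation}
A family of charges is \emph{balanced} if $|\int\varphi\,d\sigma|\le Ch\Var(\varphi')$ for all its members and all Lipschitz functions $\varphi$ vanishing outside an interval of length $h\le1$.

We treat the disk and the interval $[-2,2]$ together. In each case we use a group $\Gamma$ acting on $\R$, a node attached to each $s\in(0,1)$, and a function $p$:
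\[
\begin{array}{l|c|c|c}
&\Gamma&\text{node}&p(z,s)\\ \hline
\text{disk}&x\mapsto x+j,\ j\in\Z&e^{2\pi is}&2\sin\pi(z-s)\\
\text{interval}&x\mapsto\pm x+2j,\ j\in\Z&2\cos\pi s&2\cos\pi z-2\cos\pi s
\end{array}
\]
The charge $[s]=\sum_{s'\in\Gamma s}\delta_{s'}-dx$ has potential $\log|p(z,s)|-\pi y$.

Let $\alpha=(\sqrt5-1)/2$, let $\xi_k$ be the fractional part of $k\alpha$, and let
\[
Q(x,y)=-\operatorname{Re}\sum_{j\ge1}\frac{e^{2\pi ijz}}{j(1-e^{2\pi ij\alpha})},\qquad y>0.
\]
The series is the logarithm of the classical $q$-exponential, with $q=e^{2\pi i\alpha}$, and $Q(x,y)-Q(x+\alpha,y)=L(x,y)$. Write $\mu_J=\sum_{k\in J}[\xi_k]$, always with the group of the disk, and $\mu_t=\mu_{\{1,\dots,t\}}$. Then
\begin{equation}\label{cob}
U^{\mu_t}(x,y)=Q(x-t\alpha,y)-Q(x,y).
\end{equation}
The first proposition shows that the moving term of \eqref{cob}, taken alone, has the size we need. Put
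\[
\lambda=2.1389,\qquad \gamma=\frac{\log\lambda}{\log(1/\alpha)}-1=0.57995\ldots
\]

\begin{proposition}\label{PQ}
We have $y|\nabla Q|\le C$. For $x\in\R$ and $0<y\le h\le1$,
\[
e^{Q(x,y)-Q(x,h)}\le C\Big(\frac hy\Big)^{\frac12},\qquad
\frac1h\int_{x-h}^{x+h}e^{Q(x,h)-Q(x',y)}dx'\le C\Big(\frac hy\Big)^{\gamma-\frac12}.
\]
\end{proposition}

The second proposition says that small displacements of the nodes can imitate a fixed external field. This lets us erase the other term of \eqref{cob}. We write $\ell_n=\log\log n$.

\begin{proposition}\label{PV}
Let $\Gamma$ be either group. Let $V(x,y)$ be locally Lipschitz on $\R\times(0,1]$ and $\Gamma$-invariant in $x$, with $y|\nabla V|\le C$. There are points $x_k\in(0,1)$, $k\ge1$, and numbers $c_n$ such that, for large $n$:
\begin{enumerate}
\item[(a)] $|x_n-\xi_n|\le C(\log n)^3/n$;
\item[(b)] the points of $\Gamma x_1,\dots,\Gamma x_n$ are at least $c/(n\log^3n)$ apart, and any interval of length $1/n$ contains $O(\ell_n)$ of them;
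\item[(c)] $\sum_{k\le n}\big(U^{[x_k]}-U^{[\xi_k]}\big)(x,\frac1n)=V(x,\frac1n)+c_n+O(\ell_n^3)$, uniformly in $x$.
\end{enumerate}
\end{proposition}

These two propositions suffice for the disk. In the interval we must also control the excess of nodes near each endpoint, at every scale, to within about one node. We achieve this by changing the order of the nodes.

\begin{proposition}\label{PS}
Let $\Gamma$ be the group of the interval. There are sets $S_1\subset S_2\subset\cdots$ of positive integers, with $\#S_n=n$, such that the charges $\nu_n=\sum_{k\in S_n}[\xi_k]$ are balanced and:
\begin{enumerate}
\item[(a)] every $k\in S_n\triangle\{1,\dots,n\}$ satisfies $|k-n|\le C/\|\xi_k\|$ and $\|\xi_k\|\ge c/n$;
\item[(b)] for $x\in\{0,1\}$ and $0<y\le h\le1$,
\[
-\tfrac1{20}\log\tfrac hy-C\le U^{\nu_n}(x,h)-U^{\nu_n}(x,y)\le\big(2+\tfrac1{20}\big)\log\tfrac hy+C .
\]
\end{enumerate}
\end{proposition}

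The proof of Theorem \ref{lower}, in the last section, is independent of these propositions.

\section{Proof of Proposition \ref{PQ}}

Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers. We use the standard facts
\begin{equation}\label{dio}
\eta_m:=F_m\alpha-F_{m-1}=-(-\alpha)^m,\qquad \|k\alpha\|\ge\frac1{3k}\quad(k\ge1),
\end{equation}
and the Zeckendorf expansion of an integer as a sum of nonconsecutive $F_m$, $m\ge2$.

\begin{lemma}\label{disc}
Let $J$ consist of $N$ consecutive positive integers, and let $I$ be an interval of length $h$. Then $|\mu_J(I)|\le C\log(2+Nh)$, and hence
\begin{equation}\label{kok}
\Big|\int\varphi\,d\mu_J\Big|\le C\log(2+Nh)\Var(\varphi)
\end{equation}
if $\varphi$ vanishes outside $I$. Moreover, these charges $\mu_J$ are balanced.
\end{lemma}

\begin{proof}
Cut $J$ into blocks of strictly decreasing Fibonacci lengths. Modulo $1$, the points of a block of length $q$ are $\xi+j(q'/q+\eta)$, $0\le j<q$, with $q'$ prime to $q$ and $|\eta|\le q^{-2}$. They arise from a grid of mesh $1/q$ by displacements of at most $1/q$, so each block contributes $O(1)$ to $\mu_J(I)$. The blocks with $q\le1/h$ together comprise $O(1/h)$ consecutive indices. By \eqref{dio} they have $O(1)$ points in $I$. This proves the first assertion, and \eqref{kok} follows by integration by parts.

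Now let $\varphi$ be Lipschitz and vanish outside $I$, with $h\le1$. The blocks with $q\le1/h$ contribute $O(\sup|\varphi|)=O(h\Var\varphi')$ to $\int\varphi\,d\mu_J$. In a longer block, replace $\eta$ by $\theta\eta$, $0\le\theta\le1$. At $\theta=0$ its contribution is the error of the trapezoidal rule, which is $O(q^{-1}\Var\varphi')$. The derivative of the contribution in $\theta$ is $\eta\sum_jj\varphi'(\xi+j(q'/q+\theta\eta))$, with $\varphi'$ periodized. Changing $\theta$ alters the number of points in any interval by $O(1)$, so \eqref{kok} still applies to the partial sums of the values of $\varphi'$. Since $\int\varphi'=0$, Abel summation bounds the derivative by $Cq^{-1}\log(2+qh)\Var\varphi'$. Summing over the Fibonacci numbers $q>1/h$ gives $O(h\Var\varphi')$.
\end{proof}

\begin{lemma}\label{bloch}
Balanced charges satisfy $y|\nabla U^\sigma|\le C$.
\end{lemma}

\begin{proof}
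Let $y\le1$. By a smooth partition of unity, cut the Poisson kernel in \eqref{pot} into a central piece of length $\asymp y$ and pieces of length $\asymp\min(r,1)$ at distances $r\ge cy$ from $x$. They contribute $O(1/y)$ and $O(y/r^2)$ respectively, so $|\partial_yU^\sigma|\le C/y$. This persists for $y>1$, where the Fourier series decays exponentially. The interior estimate for harmonic functions gives $|\partial_x\partial_yU^\sigma|\le C/y^2$, and we integrate this from $y$ to $\infty$.
\end{proof}

By \eqref{cob} and equidistribution, $Q=-\lim T^{-1}\sum_{t\le T}U^{\mu_t}$ locally uniformly. The two lemmas therefore give $y|\nabla Q|\le C$.

For the other estimates we use the Sudler products
\[
P_k=\prod_{j=1}^k|2\sin\pi j\alpha|,\qquad G_n(s)=\prod_{j=1}^{F_n}|2\sin\pi(j\alpha+s\eta_n)|,
\]
and two published results. Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} proved that
\begin{equation}\label{gkn}
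\inf_{k\ge0}P_k>0 .
\end{equation}
The Zeckendorf factorization used below is also taken from their work. Aistleitner, Technau and Zafeiropoulos \cite[Theorem 1 and Proposition 1]{ATZ} proved that $G_n$ converges to
\[
G(s)=\mathrm{const}\cdot|1+s|\prod_{r\ge1}\Big|1-\frac{(1+2s)^2}{u_r^2}\Big|,\qquad u_r=2\sqrt5\,r+1-2\xi_r,
\]
uniformly on compact intervals where $G\ne0$, and that $G(-\alpha)=1$. Their variable is $s/\sqrt5$.

\begin{lemma}\label{sum}
For $2\le l\le m$, the sum of $P_k$ over all $k\ge0$ whose Zeckendorf expansion uses only $F_l,\dots,F_{m-1}$ is at most $C\lambda^{m-l}$.
\end{lemma}

\begin{proof}
Let $Z_n(s)$ be the sum of $\prod_{j=1}^k|2\sin\pi(j\alpha+s\eta_n)|$ over the $k$ which use only $F_l,\dots,F_n$. Thus $Z_{l-2}=Z_{l-1}=1$, and we must bound $Z_{m-1}(0)$. Distinguishing whether $F_n$ occurs in $k$, we find for $n\ge l$
\begin{equation}\label{rec}
Z_n(s)=Z_{n-1}(-\alpha s)+G_n(s)\,Z_{n-2}(\alpha^2(1+s)).
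\end{equation}
Both substitutions preserve $X=[-\alpha^2,\alpha]$. For $s\in X$ put $w=(s+\alpha)(s+\alpha^2)\in[0,2\alpha]$. Since $G(-\alpha)=1$,
\[
G(s)=\alpha^{-2}(1+s)\prod_{r\ge1}(1-b_rw),\qquad b_r=\frac4{u_r^2-\alpha^6}.
\]
Here $b_1=1/\sqrt{20}$, $b_2+\dots+b_8>0.1022$, and $\sum_{r\ge9}b_r\ge\frac15\sum_{r\ge9}(r+0.224)^{-2}>0.0228$. Hence $\prod_{r\ge2}(1-b_rw)\le e^{-w/8}$, and
\[
G(s)\le\alpha^{-2}(1+s)\Big(1-\frac w{\sqrt{20}}\Big)\Big(1-\frac w8+\frac{w^2}{128}\Big).
\]
The coefficients of $1,s,\dots,s^7$ on the right are, to within $10^{-4}$,
\[
2.4077,\ \ 1.5385,\ \ -1.6481,\ \ -0.6026,\ \ 0.2529,\ \ 0.0630,\ \ -0.0183,\ \ -0.0046 .
\]
On $X$ the last four terms add up to at most $0.29s^4$, and we obtain $G\le\overline G-10^{-4}$, where
\[
\overline G(s)=2.409+1.54s-1.648s^2-0.6s^3+0.29s^4 .
\]
So $G_n\le\overline G$ on $X$ for all large $n$. The polynomial
\[
f(s)=1+0.232s-0.525s^2-0.117s^3+0.113s^4
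\]
is positive on $X$. The coefficients of
\[
10^3\big[\lambda^2f(s)-\lambda f(-\alpha s)-\overline G(s)f(\alpha^2(1+s))\big]
\]
are, to within $0.01$,
\[
7.95,\ \ -4.60,\ \ -0.24,\ \ 5.99,\ \ -0.56,\ \ -26.02,\ \ 29.52,\ \ 0.54,\ \ -0.70 .
\]
The term in $s^6$ is nonnegative. For $|s|\le0.62$, the moduli of the other nonconstant terms add up to less than $7$. The bracket is therefore positive on $X$. Induction in \eqref{rec} now gives $Z_n\le C\lambda^{n-l}f$ on $X$; the finitely many small $n$ affect only $C$.
\end{proof}

We can now finish the proof of the proposition. By the gradient bound we may assume $y=1/F_m$ and $h=1/F_l$, with $2\le l\le m$. Write $0\le k<F_m$ as $k'+k''$, where $k''$ collects the Zeckendorf terms of index at least $l$. Then $k'<F_l$ and $\|k''\alpha\|\le Ch$.

If $k''<j\le k$, the least Zeckendorf term $F_i$ of $j$ has $i<l$, and $j\alpha\equiv(1+s)\eta_i\pmod 1$ with $s\in X$. So these points $j\alpha$ are at distance at least $ch$ from $\Z$, and also from each other modulo $1$. Since
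\[
L(x,h)-L(x,0)=\tfrac12\log\big(1+\sinh^2\pi h/\sin^2\pi x\big)-\pi h,
\]
it follows that
\[
\log\frac{P_k}{P_{k''}}=\sum_{k''<j\le k}L(j\alpha,h)+O(1)=Q(\alpha,h)-Q((k+1)\alpha,h)+O(1).
\]
The series for $Q$ gives $Q(\alpha,h)=\frac12\log\frac1h+O(1)$. Comparing with the same formula for $l=m$, where $k''=0$, we get
\begin{equation}\label{QP}
Q(x,y)-Q(x,h)=\tfrac12\log\tfrac hy-\log P_{k''}+O(1)\qquad\text{if }\|x-(k+1)\alpha\|\le2y.
\end{equation}
Every $x$ satisfies this condition for some $k<F_m$, so \eqref{gkn} gives the first inequality. Among the $k$ for which $(k+1)\alpha$ lies, modulo $1$, in a given interval of length $6h$, each value of $k''$ occurs $O(1)$ times, by \eqref{dio}. By \eqref{QP} and Lemma \ref{sum}, the mean in the second inequality is at most $C(y/h)^{3/2}\lambda^{m-l}\le C(h/y)^{\gamma-1/2}$. \qed

\section{Proof of Proposition \ref{PV}}

We begin with two estimates. Integration by parts bounds $|\nabla U^\sigma(z)|$ by $\int_\R|\sigma(I_s)|\,|z-s|^{-2}ds$, where $I_s$ is the half-open interval between $x$ and $s$. Hence, for $a=1,2$ and $M>0$,
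\begin{equation}\label{grad}
|\sigma(I)|\le\log^a(2+M|I|)\text{ for all intervals }I\ \Longrightarrow\ y|\nabla U^\sigma|\le C\log^a(2+My).
\end{equation}
Next, let $V_m$ be the Poisson integral of $V(\cdot,2^{-m})$. The hypothesis on $V$ implies $|V(x,y)-V(x',y)|\le C\log(2+|x-x'|/y)$. Therefore
\begin{equation}\label{Vm}
|V_m(x,y)-V(x,2^{-m})|+y|\nabla V_m(x,y)|\le C\log(2+2^my),\qquad y\ge2^{-m}.
\end{equation}

We call \emph{stage $m$} the set of indices $2^m\le k<2^{m+1}$, and we call the elements of the corresponding orbits $\Gamma x_k$ its points. With each stage we construct a smooth $\Gamma$-invariant function $\rho_m$ of mean zero, the intended change of density. For an initial segment $J$ of stage $m$, the error is the charge
\[
\sigma_J=\sum_{k\in J}([x_k]-[\xi_k])-2^{-m}(\#J)\,\rho_m\,dx .
\]
We write $\sigma_m$ when $J$ is the whole stage, and $\Sigma_m=\sum_{j<m}\sigma_j$. Each stage will correct the smooth part of all earlier errors.

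For $m<m_0$ take $x_k=\xi_k$ and $\rho_m=0$. Here $m_0$ is large, and the constants in the induction do not depend on it. For $m\ge m_0$ we shall ensure that:
\begin{enumerate}
\item[(i)] $|\rho_m|\le2^{m-1}$, and $|\sigma_J(I)|\le C_0\log(2+2^m|I|)$ with $C_0$ absolute;
\item[(ii)] the points of stage $m$ are at distance at least $2^{-m}/10$ from each other, and at least $2^{-m}m^{-3}$ from the points of earlier stages.
\end{enumerate}

Suppose the stages $j<m$ are constructed, and let $I$ be an interval. The stages with $2^{-j}m^{-3}>|I|$ contribute $O(1)$ in total to $\Sigma_m(I)$, by \eqref{dio}, (ii) and the bound on $\rho_j$. There are $O(\log(2+m^32^m|I|))$ other stages, and (i) applies to each. By \eqref{grad},
\begin{equation}\label{Sig}
y|\nabla U^{\Sigma_m}|\le C\log^2(2+m^32^my).
\end{equation}
Put $R_{m_0-1}=0$ and
\[
R_m(x,y)=(V_m-U^{\Sigma_m})(x,y+m^32^{-m}),\qquad \rho_m=\tfrac1\pi\,\partial_y(R_m-R_{m-1})(\cdot,0).
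\]
Then $U^{\rho_m}=R_m-R_{m-1}+\mathrm{const}$. With $H_m(x)=\int_0^x\rho_m$, estimates \eqref{Vm} and \eqref{Sig} give
\begin{equation}\label{rho}
|\rho_m|\le C2^mm^{-3}\log^2m\le2^{m-1},\qquad |H_m|\le Cm^3 .
\end{equation}
For the last bound, $\pi H_m(x)$ is, up to sign, the increment of the harmonic conjugate of $R_m-R_{m-1}$ from $0$ to $x\in[0,2]$. We compute it along the path through $i$ and $x+i$.

The map $\Phi(x)=x+2^{-m}H_m(x)$ fixes the integers, commutes with $\Gamma$, and has $\frac12\le\Phi'\le\frac32$. For $k$ in stage $m$ put $x_k'=\Phi^{-1}(\xi_k)$. By \eqref{dio}, the points of the orbits $\Gamma x_k'$ are at distance at least $2^{-m}/9$ from each other and from $\Z$. Each earlier stage has at most one point within $2^{1-m}/m$ of $x_k'$. We can therefore choose $x_k$ with $|x_k-x_k'|\le2^{-m}/m$ so that (ii) holds.

The first assertion of Lemma \ref{disc} holds for both groups, as one sees by removing full periods and cutting at the integers. Apply it to $\Phi(I)$. The orbits $\Gamma x_k'$, $k\in J$, then have
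\[
\#J\Big(|I|+2^{-m}\int_I\rho_m\Big)+O\big(\log(2+2^m|I|)\big)
\]
points in $I$. Passing to $x_k$ changes this number by $O(1)$. This proves (i) and completes the construction.

Assertion (a) follows from \eqref{rho}, and the separation in (b) from (ii). Let $2^m\le n<2^{m+1}$. An interval of length $1/n$ contains $O(1)$ points from all the stages $j\le m-3\log_2m$ together, and $O(1)$ from each later stage up to $m$. This proves (b).

For (c), we first show that for every initial segment $J$ of stage $m$,
\begin{equation}\label{res}
U^{\sigma_J}(x,y)=O(\log^2m),\qquad 2^{-m-2}\le y\le Y:=m^42^{-m}.
\end{equation}
By (i) and \eqref{grad}, it suffices to treat $y=Y$. The function $u(s)=U^{[s]}(x,Y)$ satisfies $|u^{(j)}(s)|\le C(Y+\dist(s,\Gamma x))^{-j}$ for $j=1,2$. By separation, $\sum_{k\in J}|u(x_k)-u(x_k')|=O(1)$. Let $\varphi=u\circ\Phi^{-1}-u$ on $[0,1]$, and $\varphi=0$ elsewhere. A change of variables gives $\int\varphi=2^{-m}U^{\rho_m}(x,Y)$, so
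\[
U^{\sigma_J}(x,Y)=\int\varphi\,d\mu_J+O(1).
\]
By \eqref{rho},
\[
\Var\varphi=\int_0^1|u'-(u'\circ\Phi)\Phi'|\le C\frac{m^32^{-m}}Y+Cm\,\frac{\log^2m}{m^3}\le\frac Cm .
\]
Thus \eqref{kok} gives $U^{\sigma_J}(x,Y)=O(1)$, and \eqref{res} follows.

Finally let $J=\{2^m,\dots,n\}$ and $\tau=2^{-m}\#J$. Up to an additive constant, the sum in (c) is the value at $(x,1/n)$ of
\[
\tau\big(R_m+U^{\Sigma_m}\big)+(1-\tau)\big(R_{m-1}+U^{\Sigma_{m-1}}+U^{\sigma_{m-1}}\big)+U^{\sigma_J}.
\]
By \eqref{Vm}, \eqref{Sig} and \eqref{res}, this is $V(x,1/n)+O(\log^3m)$. \qed

\section{Proof of Proposition \ref{PS}}

We first order the points $\xi_k\in(0,\frac12]$. Let $M$ be large and $b=e^M$. Until $M$ is fixed, all constants are absolute. On $(0,\infty)$ define
\[
\psi(x)=\min\big(1,M^{-1}\log^+\tfrac1x\big),\qquad\chi(x)=\min\big(1,M^2\log^+\tfrac1x\big).
\]
Let $\kappa=\int\psi/\int\chi$ and $a=e^{-\kappa M}$. As $M\to\infty$ we have $\kappa M\to1$ and $a\to1/e$. Fix a smooth nonnegative bump supported in $[\frac15,\frac14]$, and let $\beta$ be its multiple with $\int\beta=\int\chi$. The functions
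\[
f=\psi-\kappa\chi,\qquad g(x)=\chi(bx)-b^{-1}\beta(x)
\]
have integral zero. For $l\ge0$ put $s_l=b^{-l}/2$ and $f_l(x)=f(x/s_l)$, and define $g_l,\psi_l,\chi_l,\beta_l$ in the same way. Cut $(0,\frac12]$, from right to left, into the cells $B_0,A_0,B_1,A_1,\dots$, where
\[
B_l=(as_l,s_l],\qquad A_l=(s_{l+1},as_l].
\]
Attach $f_l$ to $B_l$ and $g_l$ to $A_l$. Each of these functions is nonpositive on its cell, nonnegative to the left of it, and zero to the right of it.

Points are selected one at a time by the following rule. The \emph{score} of $B_l$ is $\sum f_l(\xi_k)$ and that of $A_l$ is $1+\sum g_l(\xi_k)$, with sums over the points already selected. Take the rightmost cell with nonnegative score, and select its unselected point of least index. Such a cell exists, since only finitely many scores have changed.

A score can decrease only when it is nonnegative, and can increase only when it is negative. Consequently, at every moment,
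\begin{equation}\label{score}
-\kappa\le\sum f_l(\xi_k)\le1,\qquad\Big|\sum g_l(\xi_k)\Big|\le2 .
\end{equation}
Let $t_I$ be the largest index selected in the cell $I$, or $0$ if there is none. Put $t=t_{B_0}$ and
\[
D(\varphi)=\sum_{k\text{ selected}}\varphi(\xi_k)-t\int\varphi,\qquad u_l=s_l(t_{A_l}-t),\qquad v_l=s_l(t_{B_l}-t).
\]
The number $q=\sup_l\max(|u_l|,|v_l|)$ is finite.

\begin{lemma}\label{stab}
If $M$ is large, then at every moment $q\le CM^4$, and for $l\ge1$,
\[
|D(\chi_l)|\le C,\qquad-C/M\le D(\psi_l)\le1+C/M .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be one of $\beta_l$, $\chi_l-\chi_{l+1}$ and $f_l-(1-\kappa)\chi_{l+1}$, with $l\ge0$. It has variation $O(1)$. It vanishes outside $B_l$, $A_l$ and a part of $B_{l+1}$ of length at most $s_{l+1}/M^2$. Cut it smoothly into $O(M)$ dyadic pieces. Since $\mu_t$ is balanced, $\int\varphi\,d\mu_t=O(M^3)$. In each of the three cells $I$, apply \eqref{kok} to the indices between $t$ and $t_I$. With $\mathcal E=q/M^2+M^3+\log(2+q)$, this gives
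\[
D(\varphi)=\frac{u_l}{s_l}\int_{A_l}\varphi+\frac{v_l}{s_l}\int_{B_l}\varphi+O(\mathcal E).
\]
In particular $D(\beta_l)=O(q+M^3)$. By \eqref{score},
\begin{equation}\label{chi}
D(\chi_{l+1})=D(g_l)+b^{-1}D(\beta_l)=O(1+q/b).
\end{equation}
The other two choices of $\varphi$, together with \eqref{score} and \eqref{chi}, give
\[
au_l+(1-a)v_l=O(\mathcal E)\quad(l\ge1),\qquad(u_l-v_l)\int_0^af=O(\mathcal E)\quad(l\ge0).
\]
Now $v_0=0$ and $\int_0^af=(a-b^{-1})/M\ge1/(4M)$. Hence $q\le CM\mathcal E$, which forces $q\le CM^4$ for large $M$. The other assertions follow from \eqref{chi}, \eqref{score} and $\psi_l=f_l+\kappa\chi_l$.
\end{proof}

A point of $(0,s_{l+1}]$ is selected only after the score of $A_l$ has become negative, hence after at least $cb$ selections in $A_l$. By \eqref{dio}, the number of those selections is at most $1+3(s_lt+q)$. For large $M$ this implies $s_lt\ge1$.

We now fix $M$ so large that all this holds, with $C/M\le1/40$ in Lemma \ref{stab}, and we let constants depend on $M$. Every selected point satisfies $\xi_k\ge c/t$ and $k\le t+C/\xi_k$, so $t\to\infty$. The jumps of $t$ are bounded, because the return times of $\xi_k$ to $B_0$ are bounded.

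Order the points of $(\frac12,1)$ by the same procedure, applied to $1-\xi_k$. Merge the two lists by always advancing one whose value of $t$ is least. The two values of $t$ then differ by $O(1)$. Let $S_n$ be the set of the first $n$ indices, let $t$ be either value, and let $D$ now refer to $S_n$ and to integrals over $(0,1)$.

By the bound on $q$, each $k\in S_n\triangle\{1,\dots,t\}$ has $|k-t|\le C/\|\xi_k\|$. By \eqref{dio}, only $O(1)$ of these $k$ have $\|\xi_k\|$ in a given range $[r,2r]$. Since $\mu_t$ is balanced, we obtain
\begin{equation}\label{inner}
|D(\varphi)|\le Cr\Var\varphi'
\end{equation}
when $\varphi$ is Lipschitz and supported in a subinterval of $(0,1)$ of length $r$, at distance at least $cr$ from $\Z$. Applying this to $1-\chi_1(x)-\chi_1(1-x)$ and using Lemma \ref{stab}, we find $n-t=D(1)=O(1)$. This proves (a). We may also replace $t$ by $n$ in $D$. This preserves \eqref{inner} and changes $D(\chi_l)$ and $D(\psi_l)$ by $O(s_l)$.

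To see that the $\nu_n$ are balanced, it remains by symmetry to consider $\varphi$ supported in $[-h,h]$, with $h$ small. Choose $l\ge1$ with $s_l\asymp h$. Then
\[
\int\varphi\,d\nu_n=2\varphi(0)D(\chi_l)+D(\varphi^*),\qquad\varphi^*(x)=\varphi(x)+\varphi(-x)-2\varphi(0)\chi_l(x).
\]
The first term is $O(h\Var\varphi')$. The function $\varphi^*$ vanishes at $0$ and outside $[0,Ch]$. By \eqref{inner}, its dyadic piece at distance $r$ from $0$ contributes $O(r\Var\varphi')$. These bounds add up to $O(h\Var\varphi')$.

By Lemma \ref{bloch} and symmetry, it suffices to prove (b) for $x=0$, $h=s_l$ and $y=s_{l'}$, with $1\le l<l'$. Put $\theta(s)=\frac12\log(1+\min(s^2,s^{-2}))$. By \eqref{pot}, the difference in (b) is the integral against $\nu_n$ of
\[
\frac12\log\frac{s^2+h^2}{s^2+y^2}=M\sum_{l\le j<l'}\psi_j(|s|)+\theta(s/h)-\theta(s/y).
\]
The last two terms contribute $O(1)$, by the decomposition used in Lemma \ref{bloch}. The first contributes $2M\sum D(\psi_j)$. Since $M(l'-l)=\log(h/y)$, Lemma \ref{stab} gives (b). \qed

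\section{Proof of Theorem \ref{upper}}

We first treat the disk and the interval. For the disk, take $S_n=\{1,\dots,n\}$, $\nu_n=\mu_n$ and $V=Q$. For the interval, take $S_n$ and $\nu_n$ from Proposition \ref{PS}, and let $V$ be the $\Gamma$-invariant function with
\[
V(x,y)=Q(x,y)-Q(x,\max(y,\|x\|)),\qquad0\le x\le1 .
\]
In both cases Proposition \ref{PV} provides points $x_k$. The section $E_n$ consists of the nodes attached to $x_k$, $k\in S_n$.

Let $n$ be large. Put $y=1/n$ and $w(x)=(U^{\nu_n}+V)(x,y)$, so that $|w'|\le Cn$. For $x,x'\in[0,1]$, define
\[
\begin{array}{lll}
\text{disk:}&d(x)=1,&\mathcal K(x,x')=\dfrac1{\|x-x'\|+y};\\[3mm]
\text{interval:}&d(x)=\max(\|x\|,y),&\mathcal K(x,x')=\dfrac{d(x')}{r(r+d(x'))},\quad r=|x-x'|+y .
\end{array}
\]
Writing $p$ as a product of sines, we see that
\begin{equation}\label{ker}
|\partial_zp(x',x')|\le Cd(x'),\qquad\Big|\frac{\partial_zp(x',x')}{p(x+iy,x')}\Big|\le C\mathcal K(x,x').
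\end{equation}

\begin{lemma}\label{model}
For $0\le x\le1$,
\[
e^{w(x)}\le Cn^{\frac12},\qquad\int_0^1e^{-w(x')}d(x')\,dx'\le Cn^{\gamma-\frac12},\qquad\int_0^1e^{w(x)-w(x')}\mathcal K(x,x')\,dx'\le Cn^\gamma .
\]
\end{lemma}

\begin{proof}
For the disk, $w(x)=Q(x-n\alpha,y)$ by \eqref{cob}. The first two bounds are Proposition \ref{PQ} with $h=1$. In the third, the range $\|x-x'\|+y\asymp h$ contributes $O((nh)^\gamma)$, and we sum over dyadic $h$.

For the interval, put $d=d(x)$. Let $v(h)$ be the value of $U^{\nu_n}$ at height $h$ above the endpoint of $[0,1]$ nearest to $x$. We claim that for a small constant $c_1$ and some integer $t\ge0$,
\begin{equation}\label{loc}
w(x')=v(d)+Q(x'-t\alpha,y)-Q(x'-t\alpha,d)+O(1),\qquad|x'-x|\le c_1d .
\end{equation}
If $d=y$, this follows from the gradient bounds. Otherwise consider the $k$ with $|\xi_k-x|\le2c_1d$. By Proposition \ref{PS}(a), those with $|k-n|>C/d$ belong to $S_n$ exactly when $k\le n$. By \eqref{dio}, there is at most one other such $k$ if $c_1$ is small. We can thus choose $t=n+O(1/d)$ so that $\nu_n-\mu_t=(t-n)\,ds$ on $|s-x|\le2c_1d$.

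At heights at most $d$ above $x'$ we then have $\partial_y(U^{\nu_n}-U^{\mu_t})=O(1/d)$. Indeed, in \eqref{pot} a smooth central piece of the kernel, supported in $|s-x'|\le c_1d$, contributes $O(|t-n|)$. The other pieces contribute $O(1/d)$, as in Lemma \ref{bloch}. Integrating from $y$ to $d$, and using \eqref{cob} and Lemma \ref{bloch}, we get \eqref{loc}.

Proposition \ref{PQ} now gives
\begin{equation}\label{shell}
e^{w(x)}\le Ce^{v(d)}(nd)^{\frac12},\qquad\int_{|x'-x|\le c_1d}e^{-w(x')}dx'\le Cd\,e^{-v(d)}(nd)^{\gamma-\frac12}.
\end{equation}
A dyadic range of $d(x')$ is covered by $O(1)$ such intervals. Proposition \ref{PS}(b) gives $cd^{2+1/20}\le e^{v(d)}\le Cd^{-1/20}$. Since $\gamma-\frac12>\frac1{20}$, the first two bounds follow.

In the third, the range $|x'-x|\le c_1d$ contributes $O(n^\gamma)$, by \eqref{loc} and the argument for the disk. Outside this range, if $x$ and $x'$ lie in different halves of $[0,1]$, then $\mathcal K\le Cd(x')$ and the first two bounds apply. If they lie in the same half and $d(x')\asymp d'$, then $\mathcal K\le Cd'/(d+d')^2$. By \eqref{shell} and Proposition \ref{PS}(b), these $x'$ contribute at most
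\[
C\Big(\frac{d'}{d+d'}\Big)^2e^{v(d)-v(d')}(nd)^{\frac12}(nd')^{\gamma-\frac12}\le Cn^\gamma d^{\frac12-\frac1{20}}(d')^{\gamma-\frac12-\frac1{20}}.
\]
The sum over dyadic $d'$ is $O(n^\gamma)$.
\end{proof}

Let $\Omega(z)=\prod_{k\in S_n}p(z,x_k)$. We claim that
\begin{equation}\label{Om}
\log|\Omega(x+iy)|=w(x)+c_n+O(\ell_n^3).
\end{equation}
In view of Proposition \ref{PV}(c), we need only bound the terms $(U^{[x_k]}-U^{[\xi_k]})(x,y)$ with $k\in S_n\triangle\{1,\dots,n\}$. By Proposition \ref{PS}(a) and \eqref{dio}, these indices satisfy $k\asymp n$, and there are $O(1)$ of them in each dyadic range of $\|\xi_k\|\ge c/n$. So there are $O(\log n)$ in all, and $|x_k-\xi_k|\le C(\log n)^3/n$ for each. A term is $O(1/\log n)$ if $\dist(x,\Gamma\xi_k)\ge(\log n)^4/n$. There are $O(\ell_n)$ other terms, each of size $O(\ell_n)$. This proves \eqref{Om}.

By the product formula for the sine,
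\[
|\Omega(x+iy)|=|\Omega(x)|\prod_{\Omega(s)=0}\Big(1+\frac{y^2}{(x-s)^2}\Big)^{1/2},
\]
and likewise with a factor $p(\cdot,x_k)$ removed. In particular these moduli increase with $y$. Letting $x\to x_k$, and using Proposition \ref{PV}(b) and $S_n\subset[1,Cn]$, we also get
\begin{equation}\label{der}
|\Omega'(x_k)|\ge ne^{-C\ell_n^2}|\Omega(x_k+iy)|.
\end{equation}
At the point attached to $x$, the Lebesgue function is therefore
\begin{equation}\label{leb}
\sum_{k\in S_n}\Big|\frac{\Omega(x)\,\partial_zp(x_k,x_k)}{p(x,x_k)\,\Omega'(x_k)}\Big|
\le\frac{e^{C\ell_n^3}}n\sum_{k\in S_n}e^{w(x)-w(x_k)}\mathcal K(x,x_k)\le e^{C\ell_n^3}n^\gamma .
\end{equation}
In the last step we compared the sum with the integral of Lemma \ref{model}. On an interval of length $1/n$ the integrand varies by a bounded factor, and there are $O(\ell_n)$ nodes. Since $\gamma<0.58$, the theorem follows for the interval and, by the maximum principle, for the disk.

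\vskip0.2cm
We pass to general $K$ by a transfer in the spirit of \cite{CP1}. A $2$-periodic harmonic function $u$ with mean zero and $y|\nabla u|\le C$ satisfies $\partial_y^2\int_0^2u^2dx=2\int_0^2|\nabla u|^2dx\le C/y^2$. Hence $\|u(\cdot,1/n)\|_{L^2}=O(\sqrt{\log n})$. Together with $|Q(x,h)|\le C\log(2/h)$, this gives $\|w\|_{L^1}=O(\sqrt{\log n})$.

Let $\sigma=\sum_{k\in S_n}[x_k]$. As $U^\sigma$ has mean zero, \eqref{Om} shows that $c_n$ and $\|U^\sigma(\cdot,1/n)\|_{L^1}$ are $O(\sqrt{\log n})$. By the series for $L$, the $j$-th Fourier coefficient of $\sigma$ is $O(|j|e^{\pi|j|/n}\sqrt{\log n})$. Consequently
\begin{equation}\label{smooth}
\sum_{k\in S_n}R(x_k)=n\int_0^1R+O(\sqrt{\log n})
\end{equation}
for $\Gamma$-invariant real-analytic $R$, uniformly when $R$ is bounded in a fixed complex strip.

Normalize $K$ to have capacity $1$. Let $K_i$ be its components and $m_i>0$ their equilibrium masses. Parametrize $\partial K_i$ by $\zeta_i(x)$, $0\le x\le1$, proportionally to equilibrium measure. Then $\zeta_i(x)$ is $\Theta_i(e^{2\pi ix})$ or $\Theta_i(2\cos\pi x)$, with $\Theta_i$ analytic and injective near the circle or near $[-2,2]$. For a curve, this follows by reflecting the Green function across it. For an arc with regular analytic parametrization $\Theta(2\cos\pi\theta)$, reflect the Green function in the variable $\theta$. The equilibrium density in $\theta$ is then positive, analytic, even and $2$-periodic. So $\theta\mapsto x$ is an analytic diffeomorphism commuting with $\Gamma$, which gives the claim.

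Let $p_i$ be the function $p$ of the corresponding type. Then
\[
\log|\zeta_i(x)-\zeta_j(x')|=\delta_{ij}\log|p_i(x,x')|+R_{ij}(x,x'),
\]
where $R_{ij}$ is real-analytic and invariant under the appropriate group in each variable. The equilibrium potential vanishes on $K$, and $\int_0^1\log|p_i(x,x')|dx'=0$. Therefore $\sum_jm_j\int_0^1R_{ij}(x,x')dx'=0$.

Carry the model sequences to the sets $\partial K_i$ by $\zeta_i$. Merge them so that $n_i=m_in+O(1)$ of the first $n$ nodes lie in $K_i$; for instance, list the $k$-th node of $K_i$ at time $k/m_i$. Let $\Omega_i$ be the model product with $n_i$ factors. By \eqref{smooth}, the fundamental polynomial of the node $\zeta_j(x_k)$ has, at $\zeta_i(x)$, modulus
\[
e^{O(\sqrt{\log n})}\,\frac{|\Omega_i(x)|}{|p_i(x,x_k)|^{\delta_{ij}}}\cdot\frac{|\partial_zp_j(x_k,x_k)|}{|\Omega_j'(x_k)|}.
\]
The sum over $k$ is at most $n^\gamma e^{C\sqrt{\log n}}$. For $j=i$ this is \eqref{leb}. For $j\ne i$ it follows in the same way from \eqref{ker}, \eqref{Om}, \eqref{der}, the bound on $c_n$, and the first two bounds of Lemma \ref{model}. The maximum principle completes the proof. \qed

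\section{Proof of Theorem \ref{lower}}

We may assume that $K$ is $\mathcal U$ or $[-2,2]$, that $N$ is large, and that $\Lambda:=4\max_{n\le N}\Lambda_{E_n}$ is at most $N$. Put
\[
\omega_k(\zeta)=\prod_{j<k}(\zeta-e_j),\quad M_k=\max_K|\omega_k|,\quad B_k=\sum_{j<k}\frac1{|\omega_k'(e_j)|},\quad a_k=\frac1k\sum_{j<k}\log M_j .
\]
Since $K$ has capacity $1$ and diameter at most $4$, we have $M_k\ge1$ and $M_kB_k\le\Lambda$ for $k\le N$. Let $n=4^m$ be the largest power of $4$ not exceeding $N/\log N$.

We first bound $a_n$ from below, using the inequality of arithmetic and geometric means as in \cite{Po}. From $\prod_{j<k}|\omega_k'(e_j)|=\prod_{j<k}|\omega_j(e_j)|^2$ we get $B_k\ge ke^{-2a_k}$. Thus $\log M_k\le\log(\Lambda/k)+2a_k$. For $n\le k<N$, the numbers $b_k=\log(n/\Lambda)-a_k$ therefore satisfy
\[
b_{k+1}-b_k=\frac{a_k-\log M_k}{k+1}\ge\frac{b_k}{k+1}.
\]
So $b_k/(k+1)$ is nondecreasing. As $b_N\le\log N$, we conclude that $b_n\le2$, that is,
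\begin{equation}\label{an}
a_n\ge\log n-\log\Lambda-2 .
\end{equation}
Combined with the next lemma, this gives $2\log\Lambda\ge(1+c)\log N-O(\log\log N)$, which proves the theorem.

\begin{lemma}
We have $a_n+c\log n\le\log\Lambda+O(\log\log N)$, with $c>0$ absolute.
\end{lemma}

\begin{proof}
We shall gain a constant at each scale, by a variant of Roth's empty box argument \cite{Ro}. Let $\zeta(z)=e^{-\pi iz}$ for the disk and $\zeta(z)=2\cos\pi z$ for the interval. For $y>0$ and $0\le k<n$ put
\[
w_k(z)=\frac{M_k\,|\zeta'(z)|\,e^{(k-1)\pi y}}{|\omega_k(\zeta(z))|}.
\]
The function $\log w_k$ is harmonic, $2$-periodic and bounded as $y\to\infty$. Its mean on horizontal lines is $\log(\pi M_k)$. For a set $A$ of indices let
\[
\phi_A=\log\Big(\frac1{\#A}\sum_{k\in A}w_k\Big).
\]
Cut $\{0,\dots,n-1\}$ into consecutive blocks of length $4^j$. Let $\Psi_j(y)$ be the mean of $\phi_A(x+iy)$ over these blocks $A$ and over $x\in[0,2]$.

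Each $\phi_A$ is subharmonic, so $\Psi_j$ is convex. It is bounded at infinity, hence nonincreasing in $y$. By concavity of the logarithm, $\Psi_j\le\Psi_{j+1}$. Moreover,
\begin{equation}\label{ends}
\Psi_0\equiv a_n+\log\pi,\qquad\Psi_m(1/n)\le\log(C\Lambda\log n).
\end{equation}
To see the second relation, note that $\int_0^2|\zeta'|/|\zeta-e|\,dx=O(\log n)$ at height $1/n$, uniformly in $e\in K$. Partial fractions then give $\int_0^2w_k\,dx\le CM_kB_k\log n$ for $k\ge1$, while $w_0$ is bounded. Now apply Jensen's inequality.

Write $e_k=\zeta(s_k-id_k)$ with $s_k$ real and $0\le d_k\le\infty$. In the interval $d_k=0$. In the disk, partial fractions show that the area mean of $1/|\omega_n|$ over $\mathcal U$ is at most $2B_n\le2N$. The area mean of $\log|\zeta-e|$ is $(|e|^2-1)/2$. By Jensen's inequality,
\begin{equation}\label{depth}
\sum_{k<n}(1-e^{-2\pi d_k})\le2\log(2N).
\end{equation}
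In both cases, with $r_k(x)=\dist(x,\{\pm s_k\}+2\Z)$, logarithmic differentiation of the sine product gives
\begin{equation}\label{drift}
\partial_y\log\frac{w_{k+1}}{w_k}\ge\frac\pi2-C_1\frac{y+d_k}{r_k(x)^2}.
\end{equation}

Fix a small absolute $\varepsilon>0$ and put $y_j=\varepsilon4^{-j}$. Let $0\le j<m/3$ and $T=4^j$. By \eqref{depth}, only $O(T\log N)$ indices have $d_k>y_j$. Since $T\le n^{1/3}$, at least half of the blocks of length $4T$ contain no such index. Let $A$ be one of these blocks, with consecutive quarters $A_1,\dots,A_4$.

The set of $x\in[0,2]$ where $r_k(x)<\sqrt\varepsilon/T$ for some $k\in A$ has measure $O(\sqrt\varepsilon)$. Over its complement, the integral of $\sum_{k\in A}2C_1y_jr_k^{-2}$ is $O(T\sqrt\varepsilon)$. For small $\varepsilon$, this sum is therefore at most $T/2$ on at least half of $[0,2]$.

Fix such an $x$. By \eqref{drift}, we have $\partial_y\log(w_{k'}/w_k)\ge T$ for all $k\in A_1$, $k'\in A_3$ and $y\le y_j$. Each $\partial_y\phi_{A_i}$ is a convex combination of the $\partial_y\log w_k$, $k\in A_i$. Hence $\partial_y(\phi_{A_3}-\phi_{A_1})\ge T$. At one of the heights $y_j$, $y_{j+1}$ we must then have $|\phi_{A_3}-\phi_{A_1}|\ge3\varepsilon/8$, and at that height
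\[
\phi_A-\frac14\sum_{i=1}^4\phi_{A_i}\ge\frac12\log\cosh\frac{\phi_{A_3}-\phi_{A_1}}2\ge\frac12\log\cosh\frac{3\varepsilon}{16}.
\]
The left side is nonnegative for every block and at every point. Averaging, we find that $\Psi_{j+1}(y)-\Psi_j(y)\ge c$ for $y=y_j$ or for $y=y_{j+1}$. In either case, monotonicity in $y$ gives
\[
\Psi_{j+1}(y_{j+1})\ge\Psi_j(y_j)+c .
\]
Add these inequalities for $0\le j<m/3$. All the heights involved exceed $1/n$, so $\Psi_m(1/n)\ge\Psi_0+cm/3$. The lemma now follows from \eqref{ends}.
\end{proof}

\end{document}
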